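# Approximating the Parsimony Score of a Reticulation-Visible Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** The softwired parsimony problem asks for a most parsimonious tree among those displayed by a phylogenetic network. We show that, on binary tree-child and binary reticulation-visible networks, it has the same approximability as Min 2CNF Deletion up to a factor of four. This gives ratio $O(\sqrt{\log n})$ for a character on $n$ taxa, and it rules out the previously claimed ratio 2 unless P = NP. We also solve the problem on these networks in time single-exponential in the score, and prove that ratio $n^{1-\varepsilon}$ is NP-hard on binary nearly stable networks.

## 1 Introduction

Hybridization and horizontal gene transfer allow a lineage to inherit from more than one parent, so that different parts of a genome can have different genealogies. Such histories are described by phylogenetic networks [10]. Maximum parsimony, one of the oldest criteria for judging how well a history explains the data, has been adapted to networks in order to detect and evaluate these events [4, 11, 16].

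A *phylogenetic network* is a rooted acyclic digraph whose leaves are the taxa. Keeping one incoming branch at every non-root vertex yields a tree *displayed* by the network. A *character* assigns a state, such as a nucleotide, to every taxon. The *softwired parsimony problem* (SPP) asks for a displayed tree on which a character, or an alignment of characters, requires the fewest changes of state. A parsimony search among networks meets this problem at every candidate.

The problem is easy on trees [5]. Fischer et al. [4] proved it NP-hard for a two-state character on a binary *tree-child* network. For $n$ taxa, they excluded ratio $n^{1-\varepsilon}$ on nonbinary tree-child networks and ratio $n^{1/3-\varepsilon}$ on general binary networks. On the latter, even recognizing score one is NP-hard. If the level of the network is bounded, a single character can be scored exactly [4], and an alignment, for which the problem stays NP-hard [13], can be scored within a constant factor [3]. This leaves the question of how well the score can be approximated on binary tree-child networks of unbounded level. Frohn and Kelk [7] posed it and proposed an algorithm with a stated ratio of 2. Frohn [6] stated the same ratio for the related *parental* score on a subclass of these networks.

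In this paper, we answer the question for tree-child networks and for the larger class of *reticulation-visible* networks. For binary networks, our results are as follows.

1. On tree-child networks, the SPP is at least as hard to approximate as Min 2CNF Deletion. Ratio 2.88 is therefore NP-hard, and every constant ratio is NP-hard under the Unique Games Conjecture. In particular, the guarantees stated in [6, 7] cannot hold unless P = NP.
2. On reticulation-visible networks, the SPP reduces to Min 2CNF Deletion with a loss of a factor of four. This gives ratio $O(\sqrt{\log(nm)})$ for $m$ characters with any number of states.
3. On reticulation-visible networks, whether the score is at most $k$ can be decided in time $9.26^k(nm)^{O(1)}$.
4. Ratio $n^{1-\varepsilon}$ is NP-hard for the SPP on *nearly stable* networks, which raises the exponent $1/3$ of [4] to its optimal value. It is also NP-hard for the parental score on tree-child networks.

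## 2 Basic Concepts and Known Facts

All networks in this paper are *binary* and have no parallel branches. The root has outdegree two, and the $n$ leaves have indegree one. Every other vertex is a *tree vertex* (indegree one, outdegree two) or a *reticulation* (indegree two, outdegree one).

A vertex is *stable* if it lies on all paths from the root to some fixed leaf. A network is

- *tree-child* if every non-leaf vertex has a child that is not a reticulation;
- *reticulation-visible* if every reticulation is stable;
- *nearly stable* if the parents of every unstable vertex are stable [8];
- *simplex* if the child of every reticulation is a leaf;
- *time-consistent* if its vertices can be given times that are constant along branches entering reticulations and strictly increasing along all other branches.

Tree-child networks are both reticulation-visible and nearly stable.

Deleting all branches that enter reticulations leaves a forest, whose trees are the *tree components*. We write $T_r$ for the component rooted at a reticulation $r$.

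**Proposition 1.** *Let $N$ be a reticulation-visible network.*

1. *[8] $N$ has at most $4(n-1)$ reticulations, and hence $O(n)$ vertices.*
2. *[9] For every reticulation $r$, the component $T_r$ contains a leaf of $N$ or both parents of some reticulation.*

*Proof.* We recall the proof of (2). Let $D$ be the set of vertices that cannot be reached from the root without passing through $r$. It contains $T_r$ and, since $r$ is stable, a leaf of $N$. If $T_r$ contains no leaf of $N$, let $u$ be the first vertex of $D\setminus T_r$ in a topological order. The parents of $u$ are in $D$ and precede $u$, so they are in $T_r$. Since $u\notin T_r$, it is a reticulation. ∎

An *alignment* $A=(\alpha_1,\dots,\alpha_m)$ is a list of characters, each giving a state to every leaf. There are no gaps. A *switching* $\sigma$ selects a parent $\sigma(v)$ of every non-root vertex $v$. A *solution* consists of a switching and, for each $j$, a labeling $\tau_j$ of all vertices by states of $\alpha_j$ that agrees with $\alpha_j$ on the leaves. Character $j$ has a *change at $v$* if $\tau_j(v)\ne\tau_j(\sigma(v))$. The *cost* of a solution is its total number of changes.

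The SPP asks for a solution of minimum cost, and we denote this cost by $\mathrm{ps}(N,A)$. It equals the least parsimony score of $A$ on a displayed tree [4, 13]. The variant in which each character chooses its own tree consists of $m$ instances with one character each.

The *unfolding* of $N$ is the tree whose vertices are the directed paths starting at the root, each path being the parent of its extensions by one branch. A path is a *copy* of its last vertex. A *parental solution* for a character $\alpha$ labels the unfolding so that some copy of each leaf $\ell$ has label $\alpha(\ell)$. The *parental score* [11] is the least number of changes in such a labeling. In a simplex network, choosing one copy of each leaf is the same as choosing a switching, so the two scores coincide.

For a CNF formula $F$, let $\mathrm{opt}(F)$ be the least number of clauses falsified by a truth assignment. *Min 2CNF Deletion* asks for an optimal assignment when all clauses have two literals. We regard a unit clause $l$ as $l\vee l$. We also allow repeated clauses. This is harmless, since a copy of $l\vee l'$ can be replaced by $l\vee y$ and $\neg y\vee l'$, with $y$ new, without changing the optimum.

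**Proposition 2.** *The following hold for Min 2CNF Deletion on formulas with $c$ clauses.*

1. *[1] It can be approximated within $O(\sqrt{\log c})$ in randomized polynomial time.*
2. *[15] Whether $\mathrm{opt}(F)\le k$ can be decided in time $2.3146^k c^{O(1)}$.*
3. *It is NP-hard to approximate within any factor below $8\sqrt5-15\approx2.8885$ [2] and, under the Unique Games Conjecture, within any constant factor [14].*

## 3 How Hard Is It to Approximate the Score?

A path of tree vertices, however long, can be given any state at the price of two changes. It can therefore serve as a Boolean variable. A reticulation above a leaf then serves as a clause, since it needs the state of that leaf at one of its parents. We repeat the clauses until the price of the variables is negligible.

Let $F$ have $c$ clauses of exactly $w$ literals each, where $w\in\{2,3\}$. As in Karp's reduction to Clique [12], we work with the $wc$ *occurrences* of literals. A *demand* is a pair $(D,b)$, where $D$ is a set of occurrences and $b\in\{0,1\}$. There are two kinds:

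- for each clause, the *clause demand* $(D,1)$, where $D$ consists of its occurrences;
- for each occurrence $i$ of a variable and each occurrence $i'$ of its negation, the *conflict demand* $(\{i,i'\},0)$.

For an integer $M\ge1$, we build a network $N(F,M)$ and a character $\alpha$. Start with a binary tree $T_0$ having one leaf $y_i$ of state 0 for each occurrence $i$. Then perform $M$ *rounds*, processing every demand once in each round.

To process $(D,b)$, subdivide the branch currently entering $y_i$ by a new vertex, called a *port*, for every $i\in D$. Then attach the following *gadget* to these ports.

- If $|D|=2$, add a reticulation $r$ whose parents are the two ports.
- If $|D|=3$, add a reticulation $r'$ whose parents are the first two ports, and a reticulation $r$ whose parents are $r'$ and the third port.

In both cases, the child of $r$ is a new leaf of state $b$. The ports above $y_i$ form a path, which we call *rail $i$*. There are at most $c+9c^2/4$ demands, so the network has $n\le 8c^2M$ leaves.

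**Lemma 1.** *The network $N(F,M)$ is time-consistent. It is simplex and tree-child if $w=2$, and nearly stable if $w=3$.*

*Proof.* Give the internal vertices of $T_0$ times that increase with depth. Process the gadgets in order of creation, giving the ports and reticulations of each gadget one common new time, later than all previous times. Give the leaves a still later time. This proves time-consistency.

Every port has a child that is a port or some $y_i$, and no child of an internal vertex of $T_0$ is a reticulation. For $w=2$, every reticulation has a leaf child, so the network is simplex and tree-child.

The path from the root to $y_i$ is unique, so all ports and all vertices of $T_0$ are stable. Each reticulation $r$ is stable because its child is a leaf. Only the vertices $r'$ can be unstable, and their parents are ports. ∎

**Lemma 2.** *Let $N=N(F,M)$. Then*
$$M\cdot\mathrm{opt}(F)\le \mathrm{ps}(N,\alpha)\le M\cdot\mathrm{opt}(F)+2wc .$$
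*Moreover, a solution of cost $K$ can be converted in polynomial time into an assignment falsifying at most $K/M$ clauses.*

*Proof.* Take an optimal assignment for $F$. Label the internal vertices of $T_0$ with 0, and label all ports of rail $i$ with the truth value of occurrence $i$. This causes at most two changes per rail, one at its first port and one at $y_i$.

In each gadget, route the leaf to a port having its state, if there is one, and let every reticulation copy the label of its selected parent. Conflict gadgets and gadgets of satisfied clauses then have no change, and every other gadget has one. This proves the upper bound.

Now take a solution of cost $K$. Some round has at most $K/M$ changes at the vertices created in it. From here on we consider only the ports and gadgets of that round.

Call a rail *broken* if its ports do not all have the same label. The ports of a rail within one round are consecutive, so a broken rail has a change at one of them. Every rail has at least one port in the round, so every unbroken rail has a well-defined label. Call a demand $(D,b)$ *failed* if all its rails are unbroken and none has label $b$. The gadget of a failed demand contains a change, because the switching joins its leaf to one of its ports.

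For a variable $x$, let $P_x$ and $Q_x$ be the sets of occurrences of $x$ and of $\neg x$, respectively, whose rails are unbroken and have label 1. Set $x$ to true if $|P_x|\ge|Q_x|$, and to false otherwise. Call a member of $P_x\cup Q_x$ *overruled* if its literal is now false. All $|P_x||Q_x|$ conflict demands between the two sets have failed, and
$$|P_x||Q_x|\ge\min\{|P_x|,|Q_x|\}.$$
Hence there are at most as many overruled occurrences as failed conflict demands.

A clause falsified by this assignment has a broken rail, an overruled occurrence, or a failed clause demand. Each occurrence belongs to exactly one clause. The number of falsified clauses is therefore at most the number of broken rails plus the number of failed demands, which is at most $K/M$. This proves the last assertion, and with it the lower bound. ∎

**Theorem 1.** *Let $\rho\ge1$ be a nondecreasing function and let $\varepsilon>0$ be fixed. Suppose that the SPP has a polynomial-time $\rho(n)$-approximation for one two-state character on simplex, time-consistent, tree-child networks. Then Min 2CNF Deletion has a polynomial-time approximation with ratio $(1+\varepsilon)\rho(O(c^3))$.*

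*Consequently, both the softwired and the parental score on these networks are NP-hard to approximate within $2.88$. Under the Unique Games Conjecture, they are NP-hard to approximate within any constant.*

*Proof.* Satisfiable 2CNF formulas can be solved in polynomial time, so assume that $\mathrm{opt}(F)\ge1$. Take $M=\lceil4c/\varepsilon\rceil$. By Lemma 1, $N(F,M)$ belongs to the stated class, and it has $n=O(c^3)$ leaves. By Lemma 2, the approximation algorithm returns a solution of cost at most
$$\rho(n)\bigl(M\cdot\mathrm{opt}(F)+4c\bigr)\le(1+\varepsilon)\rho(n)\,M\cdot\mathrm{opt}(F),$$
and this solution yields an assignment falsifying at most $(1+\varepsilon)\rho(n)\,\mathrm{opt}(F)$ clauses. The consequences follow from Proposition 2(3) and the equality of the two scores on simplex networks. ∎

The networks of Theorem 1 lie in the classes treated in [7] and [6], so the ratio 2 stated in either paper would imply P = NP. We have not tried to locate the step at which those analyses fail.

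A recent preprint [18] announces that Min UnCut is NP-hard to approximate within every constant. Min UnCut is a special case of Min 2CNF Deletion, with clauses $x_u\vee x_v$ and $\neg x_u\vee\neg x_v$ for each edge $uv$. That result therefore removes the conjecture from Theorem 1. Nothing else in this paper depends on it.

Clauses with three literals give much stronger bounds.

**Theorem 2.** *For every fixed $\varepsilon\in(0,1)$ and one two-state character, it is NP-hard to approximate within $n^{1-\varepsilon}$*

1. *the softwired score on time-consistent nearly stable networks;*
2. *the parental score on tree-child networks with at most two reticulations on any directed path.*

*Proof.* We reduce from 3SAT, with $w=3$ and $M=\lceil(49c^3)^{1/\varepsilon}\rceil$. In both parts, we construct a network with $n\le8c^2M$ leaves whose score is at most $6c$ if $F$ is satisfiable and at least $M$ otherwise. This suffices, because $M$ is polynomial in $c$ and
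$$6c\,n^{1-\varepsilon}\le48c^3M^{1-\varepsilon}<M .$$

(1) The network $N(F,M)$ has these properties by Lemmas 1 and 2.

(2) In every clause gadget of $N(F,M)$, subdivide the branch $(r',r)$ and attach a new leaf of state 0 to the subdividing vertex. The resulting network is tree-child and has at most two reticulations on any path. We have added $cM$ leaves, and the bound $n\le8c^2M$ still holds. Ports and vertices of $T_0$ have exactly one copy in the unfolding.

Suppose that $F$ is satisfiable. Fix a satisfying assignment and choose exactly one true occurrence in each clause. Label the chosen rails with 1, and label the other rails and all vertices of $T_0$ with 0. Let every copy of a gadget vertex inherit the label of its parent in the unfolding. There are $2c$ changes.

Every demand $(D,b)$ has a port with label $b$, so the leaf below its reticulation $r$ has a copy with the correct label. Each added leaf has copies below the first two ports of its gadget. At least one of those ports has label 0, since only one occurrence of the clause was chosen. We have thus obtained a parental solution.

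Conversely, suppose that a parental solution has fewer than $M$ changes. Then some round has no change at any copy of a vertex created in it. In that round, no rail is broken, and every demand $(D,b)$ has a rail with label $b$. The occurrences with label 1 therefore include one from every clause and no complementary pair. Hence $F$ is satisfiable. ∎

The exponent is optimal, since giving all non-leaf vertices the same state is an $n$-approximation.

## 4 Approximation and Fixed-Parameter Algorithms for the SPP

Throughout this section, $N$ is reticulation-visible. The condition that a reticulation has the state of one of its parents involves three vertices, so it is not directly a condition on pairs. We use stability to give each reticulation a default state, from which a good solution rarely departs. The whole cost can then be expressed by clauses with two literals.

For every reticulation $r$, we define a leaf $\ell(r)$ using Proposition 1(2).

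- If $T_r$ contains a leaf of $N$, let $\ell(r)$ be such a leaf.
- Otherwise, fix a reticulation $\lambda(r)$ with both parents in $T_r$, and set $\ell(r)=\ell(\lambda(r))$.

The recursion ends because $\lambda(r)$ is a proper descendant of $r$. We call the reticulations of the form $\lambda(r)$ *links*, and all other reticulations *free*. The *default state* of a free reticulation $r$ for character $j$ is $a_j(r)=\alpha_j(\ell(r))$.

For a free reticulation $r$, let $Z_r$ be the union of $T_r,T_{\lambda(r)},T_{\lambda(\lambda(r))},\dots$, up to the component containing $\ell(r)$. Since $\lambda$ is injective and no free reticulation is in its image, the sets $Z_r$ are pairwise disjoint. Moreover, every vertex of $Z_r$ other than $r$ has all its parents in $Z_r$.

Following any switching $\sigma$ upwards from $\ell(r)$, we therefore stay in $Z_r$ until we reach $r$. Let $P_r^\sigma$ be the resulting path from $r$ to $\ell(r)$. These paths are vertex-disjoint, and the only free reticulation on $P_r^\sigma$ is $r$.

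In a solution, a pair $(r,j)$ is a *mismatch* if $r$ is free and $\tau_j(r)\ne a_j(r)$. It is a *split* if $r$ is a link whose two parents have different labels under $\tau_j$.

**Lemma 3.** *A solution of cost $k$ has at most $k$ mismatches and at most $k$ splits.*

*Proof.* A mismatch $(r,j)$ forces a change of character $j$ at a vertex of $P_r^\sigma$, and these paths are disjoint. A split $(\lambda(r),j)$ forces a change of character $j$ at a vertex of $T_r$, because $T_r$ contains both parents of $\lambda(r)$ and its branches belong to every switching. These components are also disjoint. ∎

Fix a switching $h$. A solution is *$h$-tame* if $\sigma(r)=h(r)$ for every link $r$ and for every free reticulation $r$ that occurs in a mismatch. The remaining reticulations, however many there are, may select either parent.

**Lemma 4.** *Let $k=\mathrm{ps}(N,A)$.*

1. *For every $h$, there is an $h$-tame solution of cost at most $4k$.*
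2. *There are a switching $\sigma$ and a set $R$ of at most $2k$ reticulations such that, whenever $h$ agrees with $\sigma$ on $R$, there is an $h$-tame solution of cost $k$. If $N$ is tree-child, we can take $|R|\le k$.*

*Proof.* Take an optimal solution, with switching $\sigma$.

(1) First redefine $\sigma$ to agree with $h$ on all links. A new change can arise only at a split, so the cost increases by at most $k$ by Lemma 3. The labels, and hence the mismatches, are unaffected.

Next set $\tau_j(r)=a_j(r)$ for every mismatch $(r,j)$. This can create changes only at $r$ and at its unique child, so it adds at most $2k$ in total. The resulting solution has no mismatches and is $h$-tame.

(2) Let $R$ consist of the reticulations occurring in a mismatch or a split. Then $|R|\le2k$ by Lemma 3. Suppose that $h$ agrees with $\sigma$ on $R$, and redefine $\sigma$ to agree with $h$ on the links outside $R$. The two parents of such a link have equal labels for every character, so the cost is unchanged. The new solution is $h$-tame.

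In a tree-child network, every tree component contains a leaf. There are then no links, and hence no splits. ∎

We now construct a 2CNF formula $\Phi_h$ with *hard* and *soft* clauses. For each free reticulation $r$, it has a variable $s_r$, meaning that $r$ selects $h(r)$. For each character $j$, vertex $v$ and state $b$ of $\alpha_j$, it has a variable $x_{v,j}^b$, meaning that $\tau_j(v)=b$.

The following clauses are included for every $j$. We abbreviate $x_{v,j}^b$ to $x_v^b$ and $a_j(r)$ to $a(r)$. The hard clauses are:

- **(H1)** $x_\ell^{\alpha_j(\ell)}$, for every leaf $\ell$;
- **(H2)** $\neg x_v^b\vee\neg x_v^{b'}$, for every vertex $v$ and all states $b\ne b'$;
- **(H3)** $x_r^{a(r)}\vee s_r$, for every free reticulation $r$.

The soft clauses are:

- **(S1)** One clause for every state $b$ and every vertex $v$ that is neither the root nor a free reticulation. If $v$ lies on some $P_r^h$ and $b=a(r)$, it is the *reversed* clause $\neg x_{h(v)}^b\vee x_v^b$. Otherwise, it is $\neg x_v^b\vee x_{h(v)}^b$.
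- **(S2)** $\neg x_r^b\vee x_{h(r)}^b$, for every free reticulation $r$ and every state $b\ne a(r)$.
- **(S3)** For every free reticulation $r$, with $a=a(r)$, $p=h(r)$ and other parent $q$, the three clauses
$$\neg s_r\vee x_p^a,\qquad s_r\vee x_q^a,\qquad x_r^a\vee\neg x_p^a .$$

By Proposition 1(1), $\Phi_h$ has size polynomial in $nm$.

A truth assignment defines a switching $\sigma$ that differs from $h$ exactly at the free reticulations $r$ with $s_r$ false. An *origin* is a triple $(v,j,b)$, with $v$ not the root, such that $x_{v,j}^b$ is true and $x_{\sigma(v),j}^b$ is false.

**Lemma 5.** *In an assignment satisfying all hard clauses, the number of falsified soft clauses equals the number of origins.*

*Proof.* Fix $j$. We divide the soft clauses and the possible origins into three groups.

CASE A. *The clauses of (S1) that are not reversed.* Here $\sigma(v)=h(v)$, so the clause is false exactly when $(v,j,b)$ is an origin.

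CASE B. *The clauses of (S2).* If $x_r^b$ is false, the clause is true and $(r,j,b)$ is not an origin. If $x_r^b$ is true, then $x_r^{a(r)}$ is false by (H2), so $s_r$ is true by (H3). Hence $\sigma(r)=h(r)$, and the clause is false exactly when $(r,j,b)$ is an origin.

CASE C. *For a free reticulation $r$ with $a=a(r)$, the reversed clauses along $P_r^h$ together with the three clauses of (S3).* We compare these with the origins $(v,j,a)$ for $v$ on $P_r^h$.

Write $P_r^h=(v_0,\dots,v_t)$, where $v_0=r$, and let $\xi_i\in\{0,1\}$ be the value of $x_{v_i}^a$. By (H1), $\xi_t=1$. Let $U$ count the steps of $\xi_0,\dots,\xi_t$ from 0 to 1, and let $D$ count the steps from 1 to 0. Then $U$ is the number of origins at $v_1,\dots,v_t$, while $D$ is the number of falsified reversed clauses. Furthermore,
$$U=D+1-\xi_0 .$$

- If $\xi_0=1$, then $U=D$ and the third clause of (S3) is true. The first two clauses contribute one falsified clause if $x_{\sigma(r)}^a$ is false, that is, if $(r,j,a)$ is an origin. Otherwise they contribute none.
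- If $\xi_0=0$, then $U=D+1$ and $(r,j,a)$ is not an origin. By (H3), $s_r$ is true, so the second clause of (S3) is true. Exactly one of the first and third is false, according to the value of $x_p^a$.

The two counts agree in either case. The three groups cover every soft clause and every possible origin exactly once. ∎

**Lemma 6.**

1. *An $h$-tame solution of cost $K$ gives an assignment that satisfies all hard clauses of $\Phi_h$ and falsifies exactly $K$ soft clauses.*
2. *An assignment that satisfies all hard clauses and falsifies $K$ soft clauses can be converted in polynomial time into a solution of cost at most $K$.*

*Proof.* (1) Give the variables their intended values. Clauses (H1) and (H2) are satisfied, and tameness gives (H3). Tameness also ensures that the switching defined by the assignment is that of the solution. Origins then correspond exactly to changes, and Lemma 5 applies.

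(2) Use the switching $\sigma$ defined by the assignment, and label the vertices from the root downwards. If some $x_{v,j}^b$ is true, set $\tau_j(v)=b$. This state is unique by (H2), and it is correct at the leaves by (H1). Otherwise, set $\tau_j(v)=\tau_j(\sigma(v))$, or choose any state if $v$ is the root.

If character $j$ has a change at $v$ and $\tau_j(v)=b$, then $x_{v,j}^b$ is true and $x_{\sigma(v),j}^b$ is false. Thus every change gives a distinct origin, and Lemma 5 applies. ∎

**Theorem 3.** *Let $\rho\ge1$ be nondecreasing. A polynomial-time $\rho(c)$-approximation for Min 2CNF Deletion gives a polynomial-time approximation with ratio $4\rho((nm)^{O(1)})$ for the SPP on reticulation-visible networks. In particular, ratio $O(\sqrt{\log(nm)})$ can be achieved in randomized polynomial time.*

*Proof.* Let $k=\mathrm{ps}(N,A)$. Choose any switching $h$, and repeat every hard clause of $\Phi_h$ exactly $nm$ times. The resulting formula has $c=(nm)^{O(1)}$ clauses. By Lemmas 4(1) and 6(1), its optimum is at most $4k$. The approximation algorithm therefore returns an assignment falsifying at most $4\rho(c)k$ clauses.

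If this assignment satisfies all hard clauses, apply Lemma 6(2). Otherwise $4\rho(c)k\ge nm$. In that case, take any switching and, for each character, give all non-leaf vertices the same state. This costs at most $nm$.

The last assertion follows from Proposition 2(1). ∎

To solve the problem exactly, we try enough switchings $h$ to meet the condition of Lemma 4(2). A family of binary strings of length $L$ is *$(L,t)$-universal* if all $2^t$ patterns appear on every set of $t$ positions. Naor, Schulman and Srinivasan [17] construct such a family of size $2^t t^{O(\log t)}\log L$ in time $2^t t^{O(\log t)}L^{O(1)}$.

**Theorem 4.** *For a reticulation-visible network $N$ and an alignment $A$ with any number of states, whether $\mathrm{ps}(N,A)\le k$ can be decided deterministically in time $9.26^k(nm)^{O(1)}$. If $N$ is tree-child, time $4.63^k(nm)^{O(1)}$ suffices.*

*Proof.* We may assume that $k\le nm$. Let $L$ be the number of reticulations, and identify switchings with binary strings of length $L$. Put $t=\min\{2k,L\}$. For each $h$ in an $(L,t)$-universal family, perform the following tasks:

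- construct $\Phi_h$;
- repeat every hard clause $k+1$ times;
- use Proposition 2(2) to test whether the optimum of this formula is at most $k$.

Accept if one of the tests succeeds.

A successful test gives an assignment satisfying all hard clauses, so $\mathrm{ps}(N,A)\le k$ by Lemma 6(2). Conversely, suppose that $\mathrm{ps}(N,A)\le k$. Some member $h$ of the family agrees with $\sigma$ on the set $R$ of Lemma 4(2), and the test for this $h$ succeeds by Lemma 6(1).

It remains to bound the running time. There are at most $4^k k^{O(\log k)}L^{O(1)}$ tests, each taking time $2.3146^k(nm)^{O(1)}$. Since $4\cdot2.3146<9.26$, the factor $k^{O(\log k)}$ is absorbed. For a tree-child network, we take $t=\min\{k,L\}$ and use $2\cdot2.3146<4.63$. ∎

For one two-state character, the case $k=1$ is essentially the cluster containment problem, which was known to be tractable on reticulation-visible networks [9, 10]. Theorem 4 extends this to every score and to arbitrary alignments.

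## 5 Conclusion

We have determined the approximability of softwired parsimony on binary tree-child and reticulation-visible networks in terms of Min 2CNF Deletion. The remaining gap is the gap for that problem: a ratio $o(\sqrt{\log n})$, even for one two-state character on simplex networks, would improve the bound of [1]. We have also shown that the score is fixed-parameter tractable on reticulation-visible networks. Nearly stable networks admit essentially no approximation, although tree containment is easy for them [8].

It would be interesting to reduce the base 9.26 in Theorem 4. Our algorithms also assume that the alignment has no gaps, since the default states are read from the leaves. Finding conditions on missing data under which they still apply would widen their use on real alignments.
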